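\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cm}{\chi_{\max}}

\begin{document}

\title[Generic Lyapunov-irregularity]{A Short Proof of the Generic Nonexistence of Lyapunov Exponents for Matrix Cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lyapunov exponents; matrix cocycles; specification; Baire category}
\subjclass[2020]{37H15; 37D20; 37C50}

\begin{abstract}
A theorem of Tian says that a H\"older matrix cocycle over a homeomorphism with exponential specification has a residual set of Lyapunov-irregular points whenever two ergodic measures have different Lyapunov spectra. We give a short proof. Lyapunov metrics, Pesin sets, invariant cones and recurrence are replaced by one telescoping sum along an orbit segment of maximal norm. We also show that regularity must be taken in the classical sense, which includes the growth of volumes and is the sense used in the original argument. If one asks only that every vector have an exponent, the statement fails for a $2\times2$ cocycle over the full shift.
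\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lyapunov Exponents}

Throughout, $f$ is a homeomorphism of a compact metric space $(X,d)$ and $A:X\to GL(m,\R)$ is continuous. We write
$$A(x,0)=\mathrm{Id},\qquad A(x,n)=A(f^{n-1}x)\cdots A(fx)A(x)\quad(n\ge1),$$
and denote by $\wedge^iA$ the cocycle induced on the $i$-th exterior power of $\R^m$. Matrix norms are Euclidean operator norms, and measures are $f$-invariant Borel probability measures.

\begin{Def}\label{def-regular}
A point $x$ has \emph{exact exponents} if the limit
$$\lambda(A,x,v)=\lim_{n\to+\infty}\frac1n\log\|A(x,n)v\|$$
exists for every $v\ne0$. In that case let $\lambda_1(x)\ge\dots\ge\lambda_m(x)$ be the values of this limit, repeated with multiplicity. The point is (forward) \emph{Lyapunov-regular} if, in addition,
\begin{equation}\label{eq-volume}
\lim_{n\to+\infty}\frac1n\log\|\wedge^iA(x,n)\|=\lambda_1(x)+\dots+\lambda_i(x),\qquad 1\le i\le m.
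\end{equation}
The remaining points form the \emph{Lyapunov-irregular set} $LI(A,f)$.
\end{Def}

This is the classical notion of forward regularity; see \cite{BP}. We use one result from ergodic theory.

\medskip
\noindent{\bf Oseledec Multiplicative Ergodic Theorem} \cite{Os,BP}. \emph{For each ergodic measure $\mu$ there are numbers $\lambda_1(\mu)\ge\dots\ge\lambda_m(\mu)$ such that $\mu$-almost every $x$ is Lyapunov-regular and has $\lambda_j(x)=\lambda_j(\mu)$ for all $j$.}
\medskip

The list of these numbers is the \emph{Lyapunov spectrum} of $\mu$. Put
$$\cm(A,\mu)=\lim_{n\to\infty}\frac1n\int\log\|A(x,n)\|\,d\mu(x).$$
Integrating \eqref{eq-volume} and using bounded convergence, we get
\begin{equation}\label{eq-sums}
\cm(\wedge^iA,\mu)=\lambda_1(\mu)+\dots+\lambda_i(\mu),\qquad 1\le i\le m.
\end{equation}
The Oseledec theorem is needed only for this formula.

\subsection{Results}

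A set is \emph{residual} if it contains a countable intersection of dense open sets. Exponential specification is defined in Section~\ref{sec-spec}. Our aim is a short proof of the main theorem of Tian \cite[Theorem 1.3]{Tian}. References to that paper follow its arXiv version.

\begin{Thm}\label{thm-main}
Suppose that $f$ has exponential specification and that $A$ is H\"older continuous. Then either all ergodic measures have the same Lyapunov spectrum, or $LI(A,f)$ is residual in $X$. More precisely:
\begin{enumerate}
\item if two ergodic measures have different spectra, then for some $i$ the sequence $\frac1n\log\|\wedge^iA(x,n)\|$ diverges for a residual set of $x$;
\item if two ergodic measures have different maximal exponents, then the points without exact exponents form a residual set.
\end{enumerate}
\end{Thm}

\begin{Rem}\label{rem-def}
The wording of \cite{Tian} needs one correction. Definition 1.1 there calls a point regular as soon as it has exact exponents. Formula \eqref{eq-volume} is then asserted for all such points in \cite[\S3.3]{Tian}, and the theorem is deduced from it. But \eqref{eq-volume} does not follow from the existence of exact exponents, and \emph{with that literal definition the theorem is false}, as the next example shows. We have therefore made \eqref{eq-volume} part of Definition~\ref{def-regular}. Statement (1) is what the argument of \cite{Tian} establishes, and we prove it under the same hypotheses. Statement (2) gives the literal conclusion when the maximal exponents differ.
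\end{Rem}

\begin{Ex}\label{ex}
Let $f$ be the shift on $X=\{0,1\}^{\mathbb Z}$, which has exponential specification (Remark~\ref{rem-spec}). Consider the locally constant, hence H\"older, cocycle
$$A(x)=\begin{pmatrix}1&1\\0&2^{-x_0}\end{pmatrix}.$$
The measures on the two fixed points have the different spectra $(0,0)$ and $(0,-\log2)$. By induction,
$$A(x,n)=\begin{pmatrix}1&s_n\\0&p_n\end{pmatrix},\qquad p_n=2^{-(x_0+\dots+x_{n-1})},\quad s_n=p_0+\dots+p_{n-1}\le n,$$
where $p_0=1$. The set $G=\{x:s_n\to\infty\}=\bigcap_k\bigcup_n\{x:s_n>k\}$ is a $G_\delta$. It is dense, because it contains every $x$ with $x_j=0$ for all large $j$.

Let $x\in G$ and $v=(v_1,v_2)\neq0$. The first coordinate $v_1+s_nv_2$ of $A(x,n)v$ is either a nonzero constant or tends to $\pm\infty$. Also $\|A(x,n)v\|\le(n+1)\|v\|$. Hence $\lambda(A,x,v)=0$. So every point of $G$ has exact exponents, and by Baire's theorem the points without exact exponents do not form a residual set.
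\end{Ex}

The application to derivative cocycles \cite[Theorem 1.5]{Tian} follows by the same argument.

\begin{Thm}\label{thm-diffeo}
Let $X$ be a topologically mixing, locally maximal hyperbolic set of a $C^{1+\alpha}$ diffeomorphism $f$ of a compact Riemannian manifold $M$. Then either all ergodic measures on $X$ have the same Lyapunov spectrum, or $LI(Df,f|_X)$ is residual in $X$.
\end{Thm}

The proof in \cite{Tian} shadows recurrent orbits in Pesin sets. It controls the cocycle along them by two lemmas of Kalinin \cite[Lemmas 3.1 and 3.3]{Kal}, which rest on Lyapunov metrics and invariant cones. Bochi, Pesin and Sarig \cite{BPS} later showed, for continuous cocycles, that Lyapunov--Perron regular points are meager if the stable sets of periodic orbits are dense and two periodic orbits have different spectra. Passing from periodic orbits to arbitrary ergodic measures calls for the periodic approximation theorem of \cite{Kal}. That theorem uses the same two lemmas, and a closing property which is not assumed here. A more direct proof of periodic approximation is given in \cite{BLR} for cocycles with invariant holonomies, which we do not assume either.

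We keep the Baire category scheme and the use of exterior powers from \cite{Tian}. The closest precedent for our main estimate, Lemma~\ref{lem-fast}, is the work of Kalinin and Sadovskaya \cite[\S4.2]{KS}, which builds on work of Guysinsky (see \cite{GG}). We borrow from \cite{KS} the telescoping sum and the idea of estimating it only at well-chosen times. There the sum is taken along a typical orbit, and is bounded by means of a Lyapunov norm and the good times of Karlsson and Margulis \cite{KM}.

The simplification here is that no typical orbit has to be followed to obtain fast growth. We follow a segment on which $\|A(x,n)\|$ is \emph{maximal}. All partial products are then bounded by a single numerical sequence, and the good times are just record times of that sequence, after an exponential rescaling. Slow growth needs only continuity and the standard device of cutting a product into blocks.

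\section{Specification}\label{sec-spec}

\begin{Def}[\cite{Tian}]\label{def-spec}
The map $f$ has \emph{exponential specification} with exponent $\gamma>0$ if for every $\delta>0$ there is an integer $N=N(\delta)\ge1$ with the following property. Given points $x_1,\dots,x_r$ and integers $a_1\le b_1<\dots<a_r\le b_r$ with $a_{j+1}-b_j\ge N$, some $w\in X$ satisfies
$$d(f^kw,f^kx_j)<\delta e^{-\gamma\min\{k-a_j,\,b_j-k\}}\qquad(a_j\le k\le b_j,\ 1\le j\le r).$$
\end{Def}

Say that $y$ \emph{$\delta$-traces} the segment $(x,n)$ if
$$d(f^kx,f^ky)<\delta e^{-\gamma\min\{k,\,n-k\}}\qquad(0\le k\le n).$$
We need only the case $r=2$, with $x_1=z$, $x_2=f^{-N}x$ and the time intervals $[0,0]$ and $[N,N+n]$. It reads as follows.
\begin{equation}\label{eq-spec}
\begin{gathered}
\text{For all $z,x\in X$ and $n\ge1$ there is $w\in X$ such that}\\
\text{$d(w,z)<\delta$ and $f^Nw$ $\delta$-traces $(x,n)$.}
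\end{gathered}
\end{equation}

\begin{Rem}\label{rem-spec}
The full shift with the metric $d(x,y)=2^{-\min\{|j|\,:\,x_j\ne y_j\}}$ has exponential specification with $\gamma=\log2$. Indeed, take $s\ge1$ with $2^{-s}<\delta$, put $N=2s+1$, and let $w$ copy the $j$-th given point on $[a_j-s,b_j+s]$.

A topologically mixing, locally maximal hyperbolic set has it too, as noted in \cite[Remark 2.3]{Tian}. Such a set has Bowen's specification property \cite[Theorem 18.3.9]{KH}. Moreover, there are $K,\gamma>0$ such that, for small $\delta$, two of its orbits which stay $\delta$-close for $0\le k\le n$ are $K\delta e^{-\gamma\min\{k,n-k\}}$-close at time $k$ \cite[Proposition 6.4.16]{KH}.
\end{Rem}

\section{Norm Estimates and Generic Lyapunov-irregularity}

In this section $f$ has exponential specification with exponent $\gamma$, and
$$\|A(x)-A(y)\|\le H\,d(x,y)^\alpha\qquad(x,y\in X)$$
for some $H,\alpha>0$. Let $C$ be an upper bound for $\|A(x)\|$ and $\|A(x)^{-1}\|$. Since $A(w,N+n)=A(f^Nw,n)A(w,N)$, we have
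\begin{equation}\label{eq-prefix}
C^{-N}\|A(f^Nw,n)\|\le\|A(w,N+n)\|\le C^N\|A(f^Nw,n)\|\qquad(N,n\ge0).
\end{equation}

\subsection{Estimates of the norm along traced segments}

Put $M_n=\max_{x\in X}\|A(x,n)\|$. Then $M_{n+k}\le M_nM_k$ and $M_n\ge C^{-n}$, so Fekete's lemma gives a real number
$$\beta=\lim_{n\to\infty}\frac1n\log M_n=\inf_{n\ge1}\frac1n\log M_n.$$
Clearly $\cm(A,\mu)\le\beta$ for every ergodic $\mu$.

\begin{Lem}[Fast growth]\label{lem-fast}
For all small $\delta>0$ there are arbitrarily long segments $(x,n)$ such that $\|A(y,n)\|\ge\frac12e^{\beta n}$ whenever $y$ $\delta$-traces $(x,n)$.
\end{Lem}

\begin{proof}
Replacing $A$ by $e^{-\beta}A$, we may assume that $\beta=0$. Then $M_n\ge1$ and $M_n$ grows subexponentially. Let $\epsilon=\alpha\gamma/2$, so that $S=\sum_{j\ge0}M_je^{-\epsilon j}$ is finite. The sequence $M_ne^{\epsilon n}$ tends to infinity, so infinitely many of its terms exceed all earlier ones. Thus there are arbitrarily large $n$ with
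\begin{equation}\label{eq-record}
M_{n-j}\le e^{\epsilon j}M_n\qquad(0\le j\le n).
\end{equation}
For such an $n$, choose $x$ with $\|A(x,n)\|=M_n$, and let $y$ $\delta$-trace $(x,n)$. Changing one factor at a time gives
$$A(x,n)-A(y,n)=\sum_{k=0}^{n-1}A(f^{k+1}x,n-1-k)\,\big[A(f^kx)-A(f^ky)\big]\,A(y,k).$$
Consider the $k$-th term and put $j=\min\{k,n-1-k\}$. The bracket has norm at most $H\delta^\alpha e^{-2\epsilon j}$. By \eqref{eq-record}, the product of the norms of the two outer factors is at most
$$M_{n-1-k}M_k=M_jM_{n-1-j}\le M_je^{\epsilon(j+1)}M_n.$$
Each $j$ arises from at most two values of $k$. Hence
$$\|A(x,n)-A(y,n)\|\le2He^{\epsilon}S\,\delta^\alpha M_n.$$
If $\delta$ is so small that $2He^\epsilon S\delta^\alpha\le\frac12$, then $\|A(y,n)\|\ge\frac12M_n\ge\frac12$.
\end{proof}

\begin{Lem}[Slow growth]\label{lem-slow}
Let $\mu$ be ergodic and $b>\cm(A,\mu)$. For all small $\delta>0$ there are arbitrarily long segments $(x,n)$ such that $\|A(y,n)\|\le e^{bn}$ whenever $y$ $\delta$-traces $(x,n)$.
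\end{Lem}

\begin{proof}
Choose $L\ge1$ such that the continuous function $\varphi=\log\|A(\cdot,L)\|$ satisfies $\eta:=Lb-\int\varphi\,d\mu>0$. Let $\delta$ be so small that $d(u,v)<\delta$ implies $|\varphi(u)-\varphi(v)|\le\eta$. For any $q\ge1$, the function $\sum_{j<q}\varphi\circ f^{jL}$ has integral $q\int\varphi\,d\mu$, so its value at some point $x$ is at most that number. If $y$ $\delta$-traces $(x,qL)$, then
\[
\log\|A(y,qL)\|\le\sum_{j=0}^{q-1}\varphi(f^{jL}y)\le q\int\varphi\,d\mu+q\eta=bqL.\qedhere
\]
\end{proof}

\subsection{Generic oscillation of the maximal exponent}

\begin{Thm}\label{thm-max}
Let $\chi=\inf_\mu\cm(A,\mu)$, the infimum being over ergodic measures. For a residual set of $w\in X$,
$$\liminf_{n\to\infty}\frac1n\log\|A(w,n)\|\le\chi\qquad\text{and}\qquad\limsup_{n\to\infty}\frac1n\log\|A(w,n)\|\ge\beta.$$
In particular, if $\cm(A,\mu)$ is not the same for all ergodic $\mu$, then $\frac1n\log\|A(w,n)\|$ diverges on a residual set.
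\end{Thm}

\begin{proof}
For $k\ge1$ consider the open sets
\begin{align*}
O_k^+&=\{w:\tfrac1n\log\|A(w,n)\|>\beta-\tfrac1k\ \text{ for some }n>k\},\\
O_k^-&=\{w:\tfrac1n\log\|A(w,n)\|<\chi+\tfrac1k\ \text{ for some }n>k\}.
\end{align*}
Both inequalities hold on $\bigcap_k(O_k^+\cap O_k^-)$, so it suffices to show that each $O_k^\pm$ meets every ball $B(z,t)$. Choose $\mu$ and $b$ with $\cm(A,\mu)<b<\chi+\frac1k$. Fix $\delta<t$ small enough for both lemmas, and let $N=N(\delta)$.

Apply \eqref{eq-spec} to a segment $(x,n)$ from Lemma~\ref{lem-fast}. By \eqref{eq-prefix}, the resulting point $w\in B(z,t)$ satisfies
$$\frac{\log\|A(w,N+n)\|}{N+n}\ge\frac{\beta n-\log2-N\log C}{N+n}.$$
As $N$ is fixed, $w\in O_k^+$ if the segment is long enough. A segment from Lemma~\ref{lem-slow} gives in the same way a point $w'\in B(z,t)$ with
$$\frac{\log\|A(w',N+n)\|}{N+n}\le\frac{bn+N\log C}{N+n},$$
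and $w'\in O_k^-$ if the segment is long enough.

Finally, if $\cm(A,\mu)$ is not constant, then $\chi<\sup_\mu\cm(A,\mu)\le\beta$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm-main} and \ref{thm-diffeo}}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Suppose that ergodic measures $\mu$ and $\nu$ have different spectra. By \eqref{eq-sums}, $\cm(\wedge^iA,\mu)\ne\cm(\wedge^iA,\nu)$ for some $i$. The cocycle $\wedge^iA$ is invertible, and it is H\"older because its entries are minors of $A$. Theorem~\ref{thm-max}, applied to $\wedge^iA$, gives (1). A point where $\frac1n\log\|\wedge^iA(x,n)\|$ diverges violates \eqref{eq-volume}, so $LI(A,f)$ is residual.

In case (2) we may take $i=1$. For the standard basis $e_1,\dots,e_m$ we have
$$\max_j\|A(x,n)e_j\|\le\|A(x,n)\|\le\sqrt m\,\max_j\|A(x,n)e_j\|.$$
So wherever $\frac1n\log\|A(x,n)\|$ diverges, one of the limits $\lambda(A,x,e_j)$ does not exist.
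\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-diffeo}]
By Remark~\ref{rem-spec}, $f|_X$ has exponential specification. If two spectra differ, choose $i$ as above. To pass from $TM$ to matrices, embed $M$ smoothly in a Euclidean space and use the induced metric; this changes neither exponents nor regularity. Let $P_x$ be the orthogonal projection onto $T_xM$, and put $B(x)=\wedge^i(D_xf\circ P_x)$.

The matrix function $B$ is H\"older, and $\|B(x,n)\|=\|\wedge^iD_xf^n\|$. It need not be invertible. However, the proof of Theorem~\ref{thm-max} and of its two lemmas uses invertibility only through \eqref{eq-prefix}, whose case $n=0$ keeps all logarithms finite. This inequality holds for $B$ because it holds for $\wedge^iDf$. Hence $\frac1n\log\|\wedge^iD_xf^n\|$ diverges on a residual subset of $X$, and all points of that subset are Lyapunov-irregular.
\end{proof}

\end{document}
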